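\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{Flops of co-rank one foliations in arbitrary dimension}
\author{Claude}
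\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to Z$ be a birational contraction of a potentially klt variety of any dimension, crepant for a non-dicritical F-dlt foliation of co-rank one. We prove that $Z$ is potentially klt if and only if every fibre has first Betti number zero. For a small contraction, this topological condition implies that all $D$-flops exist. For an elementary small contraction it is equivalent to the existence of a potentially klt flop. No assumption is made on the separatrices or on the dimension of the exceptional locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flops of klt pairs exist because a small perturbation of the boundary turns them into flips \cite{BCHM}. For a foliation this perturbation is usually impossible, since the exceptional locus may contain log canonical centres even when the singularities are canonical.

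Cascini, Mascharak and Spicer \cite[Theorem 1.2]{CMS} construct the $D$-flop of an F-dlt co-rank one foliation on a smooth threefold, when the flopping curve is irreducible and lies in a normal, relatively anti-ample separatrix. They also treat klt foliated pairs on threefolds. Chaudhuri and Liu \cite{CL} construct flops for canonical algebraically integrable foliations of co-rank one, and for co-rank one foliations on threefolds when the exceptional locus contains no log canonical centre. The other main result of \cite{CMS}, on rank one foliations, has been extended by Li \cite{Li}.

Here we prove an existence theorem in every dimension. It does not require algebraic integrability, it allows log canonical centres in the exceptional locus, and its only additional condition on the contraction is topological.

\begin{theorem}\label{t_flop}
Let $X$ be a potentially klt variety and let $(\cF,\Delta)$ be a non-dicritical F-dlt foliated pair of co-rank one on $X$ with $\lfloor\Delta\rfloor=0$. Let $f\colon X\to Z$ be a small contraction with $K_{\cF}+\Delta\equiv_f0$, and let $D$ be a $\Q$-Cartier divisor such that $-D$ is $f$-ample.

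If $H^1(f^{-1}(z),\Q)=0$ for every closed point $z\in Z$, then the $D$-flop $X\dashrightarrow X^+$ exists and $X^+$ is potentially klt. The converse holds if $X$ is $\Q$-factorial and $\rho(X/Z)=1$.
\end{theorem}

The flopping curve in \cite[Theorem 1.2]{CMS} is smooth and rational \cite[Remark 4.2]{CMS}, so it satisfies our condition.

We use only the following properties of $(\cF,\Delta)$.
\begin{enumerate}
\item[(a)] We have $a(P,\cF,\Delta)\ge-\epsilon(P)$ for every prime divisor $P$ on or over $X$, with strict inequality if $P$ is not invariant.
\item[(b)] $\cF$ is non-dicritical: every divisor whose centre on $X$ is a closed point is invariant.
\item[(c)] There is a proper birational morphism $\pi\colon X_0\to X$ such that $X_0$ is smooth and $\pi^{-1}\cF$ has simple singularities.
\end{enumerate}
An F-dlt pair with $\lfloor\Delta\rfloor=0$ satisfies (a) and (c). On a threefold, all three properties hold for F-dlt pairs and for canonical pairs with $\lfloor\Delta\rfloor=0$, by \cite{Cano} and \cite[Theorem 11.3]{CS21}. Theorem \ref{t_flop} holds whenever (a)--(c) do, and it follows from a statement about arbitrary birational contractions.

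\begin{theorem}\label{t_main}
Let $X$ be a potentially klt variety and let $(\cF,\Delta)$ be a co-rank one foliated pair satisfying {\rm (a)--(c)}. Let $f\colon X\to Z$ be a projective birational morphism to a normal variety such that $-(K_{\cF}+\Delta)$ is $f$-nef.

Then the following are equivalent:
\begin{enumerate}
\item $H^1(f^{-1}(z),\Q)=0$ for every closed point $z\in Z$;
\item $R^1f_*\cO_X=0$;
\item $Z$ has rational singularities;
\item $Z$ is potentially klt;
\item for every \'etale morphism $Z'\to Z$ and every Weil divisor $D$ on $Z'$, the $\cO_{Z'}$-algebra $\bigoplus_{n\ge0}\cO_{Z'}(nD)$ is finitely generated.
\end{enumerate}
These conditions hold if $\Exc f$ contains no log canonical centre of $(\cF,\Delta)$.
\end{theorem}

Condition (1) is not automatic, and without it a flop can fail to exist; see Section \ref{s_example}. Two questions remain open here. In dimension at least four we assume non-dicriticality, rather than deduce it from the F-dlt condition. Also, when (1) fails, we do not determine which individual divisors have a finitely generated algebra.

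\medskip

The main implication is (1)$\Rightarrow$(4). We first show that the fibres of $f$ are tangent to $\cF$. This replaces the threefold subadjunction of \cite[Theorem 4.5]{Spicer} by a positivity argument modelled on \cite{Druel}. As in \cite{CS21,CMS}, the formal separatrices then give a log canonical structure over $Z$, which we have to perturb to a klt one. We construct the perturbation as a convex function on the dual complex, using the residues of the foliation. The link between residues and cycles in the dual graph goes back to Camacho's separatrix theorem on singular surfaces \cite{Camacho}. In our setting there are two obstructions to gluing the residues: their monodromy, and an integral cocycle which records the saddle-nodes. A vanishing theorem, together with (1), removes both. Each perturbation eliminates at least one log canonical centre, and we conclude by induction.

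\section{Preliminaries}

We work over $\C$. Varieties are quasi-projective, with the possible exception of $X_0$, and $\Delta$ is an effective $\Q$-divisor.

\subsection{Notation}
We follow \cite{CS21} for foliated singularities. In particular, $\epsilon(P)=0$ if $P$ is invariant and $\epsilon(P)=1$ otherwise. The log discrepancy of an ordinary pair is denoted by $A_{X,\Gamma}$.

A normal variety $Z$ is \textbf{potentially klt} if $(Z,\Gamma)$ is klt for some $\Gamma\ge0$. This is a Zariski local property \cite{dFH}, and it passes to small modifications. Such a variety has rational singularities. By \cite{BCHM}, it has a small $\Q$-factorialisation, and $\bigoplus_n\cO_Z(nD)$ is finitely generated for every Weil divisor $D$. The $\operatorname{Proj}$ of this algebra is the small modification on which $D$ becomes $\Q$-Cartier and relatively ample. If $f\colon X\to Z$ is small and $-D$ is $f$-ample, the modification associated with $f_*D$ is the \textbf{$D$-flop}.

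By a \textbf{b-divisor} we always mean a $\Q$-Cartier $\Q$-divisor on some proper birational model, taken up to pull-back. We write $\overline L$ for the b-divisor defined by $L$, $\bL_Y$ for the trace of $\bL$ on $Y$, and $\bL(P)$ for its coefficient along $P$. By the negativity lemma, $\bL\le\overline{\bL_Y}$ if $\bL$ is nef over $Y$ and $\bL_Y$ is $\Q$-Cartier. A coherent fractional ideal $\mathfrak a$ defines a b-divisor $\bL$ by $\mathfrak a\cO_Y=\cO_Y(\bL_Y)$ on sufficiently high models. All functions of prime divisors are extended by homogeneity to positive rational multiples of divisorial valuations.

Fix a rational $1$-form $\omega$ defining $\cF$. On a normal model $Y$ put $N_Y=-\dv_Y\omega$, so that $K_{\cF_Y}=K_Y+N_Y$. Let $P$ be a prime divisor on $Y$ with local equation $x$. The \textbf{logarithmic order} of a form $\theta$ along $P$ is the largest $k$ such that $x^{-k}\theta\in\Omega^1_Y(\log P)$ at the generic point of $P$. If $\theta$ defines $\cF$, then $P$ is invariant exactly when this logarithmic form has non-zero residue. Under a finite cover, the logarithmic order is multiplied by the ramification index. We set
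\[
m(P)=\mult_PN_Y-1+\epsilon(P),\qquad \alpha(P)=a(P,\cF,\Delta)+\epsilon(P).
\]
Thus $-m(P)$ is the logarithmic order of $\omega$. If $N_Y$ is $\Q$-Cartier and $P$ is any divisor over $Y$, we put
\[
\phi_Y(P)=\overline{N_Y}(P)-m(P).
\]
When $N_Y$ is Cartier, this is the logarithmic order of a local generator of the conormal sheaf. If $Y$ is $\Q$-factorial, then
\begin{equation}\label{e_compare}
A_{Y,\Gamma}(P)=a(P,\cF_Y,\Gamma)+\epsilon(P)+\phi_Y(P).
\end{equation}

\begin{lemma}\label{l_extension}
If $Y$ is potentially klt and $N_Y$ is $\Q$-Cartier, then $\phi_Y(P)\ge0$, with strict inequality if $P$ is invariant.
\end{lemma}

\begin{proof}
After a local index one cover we may assume that $N_Y$ is Cartier. By \cite[Theorem 1.4]{GKKP}, a local generator of the conormal sheaf pulls back to a regular form on any resolution. A regular form has non-negative logarithmic order and zero residue.
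\end{proof}

\subsection{Simple singularities}
Let $X_0$ be as in (c). We write $N_0=N_{X_0}$ and $\phi_0=\phi_{X_0}$, and we denote by $\omega_0$ a local generator of the conormal sheaf. At a closed point $p\in X_0$ there are formal coordinates such that
\[
\omega_0=s_p\sum_{i=1}^r a_i\frac{dx_i}{x_i},\qquad s_p=x_1\cdots x_r,
\]
with $r=1$ at regular points. The two normal forms in \cite[Definition 2.8]{CS21} have the following property:
\begin{equation}\label{e_simple}
\begin{minipage}{0.82\textwidth}
if $n_1,\dots,n_r\ge0$ are integers, not all zero, then $\sum n_ia_i$ is a unit times a monomial in those $x_i$ for which $n_i=0$.
\end{minipage}
\end{equation}
A subvariety of $X_0$ is \textbf{tangent} if $\omega_0$ restricts to zero on its smooth locus, and \textbf{transverse} otherwise.

\begin{lemma}\label{l_simple}
Let $\mu\colon T\to X_0$ be a morphism from a smooth variety, let $t\in T$ be a closed point and let $p=\mu(t)$.
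\begin{enumerate}
\item We have $\mu^*\omega_0=0$ if and only if $\mu^*s_p=0$ in $\widehat\cO_{T,t}$. In particular, subvarieties of tangent subvarieties are tangent.
\item Suppose that $\mu^*\omega_0\ne0$, and let $P$ be a smooth prime divisor through $t$. The logarithmic order of $\mu^*\omega_0$ along $P$ equals $\ord_P\mu^*s_p$. It is positive if and only if $\overline{\mu(P)}$ is tangent, if and only if $P$ is invariant. In this case $\mu^*(\omega_0/s_p)$ has a non-zero residue along $P$ which belongs to $\widehat\cO_{P,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu^*x_i=0$ for some $i\le r$, then $\mu^*\omega_0=0$. Otherwise choose a formal arc through $t$ on which $s_p$ is non-zero. By \eqref{e_simple}, $\omega_0/s_p$ has non-zero residue on this arc. This proves (1).

Put $n_i=\ord_P\mu^*x_i$. By (1) applied to $P$, all the $n_i$ vanish exactly when $\overline{\mu(P)}$ is transverse. In that case $\omega_0$ restricts to a non-zero form on $P$, and (2) follows. Otherwise $\mu^*(\omega_0/s_p)$ is logarithmic at the generic point of $P$, with residue $\sum n_i\mu^*a_i|_P$. This is non-zero by \eqref{e_simple}.
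\end{proof}

In particular $\phi_0$ vanishes on non-invariant divisors. An F-dlt pair is log canonical and, by definition, has a foliated log resolution extracting only divisors with $\alpha>0$. If $\lfloor\Delta\rfloor=0$, the crepant boundary on this resolution has coefficients less than one. So \eqref{e_compare} gives (a), as claimed in the introduction.

\subsection{Formal separatrices along a divisor}
We need an algebraic form, valid in every dimension, of the prolongation of separatrices in \cite{CC,CM}.

\begin{lemma}\label{l_separatrices}
Let $\mu\colon Y\to X_0$ be a proper birational morphism with $Y$ smooth. Let $\Phi$ be a reduced divisor with invariant components such that $\Phi'=\Phi\cup\Exc\mu$ is an snc divisor.

Then there is an effective Cartier divisor $S$ on the formal completion of $Y$ along $\Phi$ whose equation in $\widehat\cO_{Y,y}$ is $\mu^*s_{\mu(y)}$, for every closed point $y\in\Phi$. Moreover, $(\mu^*N_0-S)\cdot C\ge0$ for every complete curve $C\subset\Phi$.
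\end{lemma}

\begin{proof}
Let $P=\{x_P=0\}$ be a smooth invariant divisor on a smooth model over $X_0$. Denote by $P^\flat\subsetneq P$ the zero locus of the residue of $\omega_0/x_P^{\phi_0(P)}$. It is an algebraic subset. By Lemma \ref{l_simple}, the restriction of $s_p/x_P^{\phi_0(P)}$ to $P$ divides this residue, so its zeros lie in $P^\flat$.

Write $\mu^*s_{\mu(y)}=e\,s'_y$, where $e$ is a local equation of $\sum_{P\subset\Phi'}\phi_0(P)P$. Then $s'_y$ is coprime to $\Phi'$. It defines part of the strict transform of $\{s_{\mu(y)}=0\}$, so it is reduced. Let $x$ be a local equation of $\Phi$. For each $l$ we must find a coherent ideal whose completions are $(s'_y,x^l)$. These ideals have no embedded primes. By the first paragraph, their minimal primes are formal branches of finitely many subvarieties $\Sigma$ of codimension two. It therefore suffices to find an ideal of $O=\cO_{Y,\Sigma}$ which generates $(s'_y,x^l)$ in every localisation $O'$ of a ring $\widehat\cO_{Y,y}$ at a branch of $\Sigma$. The intersection of the corresponding primary ideal sheaves then has the required completions.

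Blow up the closed point of $\Spec O$. At each later step, blow up all the points of $P^\flat$ on all the exceptional curves $P$. Let $\mathfrak c_i\subset O$ be the ideal defined by
\[
\ord_P(\,\cdot\,)\ge\phi_0(P)-\ord_Pe
\]
for all the exceptional curves of the first $i$ steps. These steps extend to a smooth proper model over $Y$, on which we apply Lemma \ref{l_simple} at the closed points above $y$. After base change to $O'$, we find that $s'_y$ has exactly the displayed orders, and that its strict transform meets $P$ only above $P^\flat$. Thus $s'_y\in\mathfrak c_iO'$ by flat base change, and every branch of $\{s'_y=0\}$ is blown up at every step. Elements of $\mathfrak c_iO'$ consequently have order at least $i$ on each branch. As $O'/(s'_y)$ is reduced with finite normalisation, we obtain
\[
(\mathfrak c_i+(x^l))O'=(s'_y,x^l)\qquad\text{for }i\gg0.
\]
Since $O\to O'$ is faithfully flat, the sequence $\mathfrak c_i+(x^l)$ stabilises. Its stable value works for every $O'$. This constructs $S$.

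Finally, choose a smooth divisor $P$ on a higher model with image $C$. It is complete and invariant. The residue in Lemma \ref{l_simple} is a non-zero section of the pull-back of $\cO(\mu^*N_0-S)$ to $P$. Hence this line bundle has non-negative degree on $C$.
\end{proof}

\section{Tangency of the contracted curves}

In this section and the next we keep the hypotheses of Theorem \ref{t_main}.

\begin{lemma}\label{l_dichotomy}
Let $g\colon X_0\to V$ be a proper birational morphism to a normal variety, all of whose contracted curves are tangent. Let $\eta\in V$ be a scheme point.

Then the subvarieties of $X_0$ with image $\overline\eta$ are either all tangent or all transverse. In the second case $N_0$ is numerically trivial over a neighbourhood of $\eta$.
\end{lemma}

\begin{proof}
The fibre over $\eta$ is connected. So it suffices to exclude a tangent $W'$ contained in a transverse $W$, both dominating $\overline\eta$. Take a resolution $T\to W$ with a smooth divisor $P$ dominating $W'$. By Lemma \ref{l_simple}, $P$ is invariant. On the other hand, the general fibres of $T\to\overline\eta$ are tangent, so the foliation on $T$ is pulled back from the Stein factorisation. A divisor dominating the Stein factorisation is not invariant, a contradiction.

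The components of the singular locus are tangent. In the transverse case the foliation is therefore regular over a neighbourhood of $\eta$, and the Bott connection shows that $N_0$ has degree zero on contracted curves.
\end{proof}

By (b) and Lemma \ref{l_simple}, this applies to $\pi$. We call a subvariety of $X$ tangent or transverse according to the type of the subvarieties of $X_0$ above it. On a model $X'\to X$ we use the type of the image in $X$. A divisor over $X'$ is then invariant exactly when its centre is tangent, and subvarieties of tangent subvarieties are tangent. If $N_{X'}$ is $\Q$-Cartier, the negativity lemma gives $\overline{N_{X'}}=\overline{N_0}$ over the generic point of any transverse subvariety. In particular,
\begin{equation}\label{e_transverse}
\phi_{X'}(P)=0\qquad\text{for every non-invariant }P.
\end{equation}

\begin{proposition}\label{p_tangent}
Every curve contracted by $X_0\to Z$ is tangent.
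\end{proposition}

\begin{proof}
Otherwise there is a non-invariant divisor over a closed point $z\in Z$. We may assume that $Z$ is affine. Let $X_1\to X$ be a small $\Q$-factorialisation, on which we keep the notation $\cF,\Delta$. By (a), \eqref{e_compare} and \eqref{e_transverse}, $A_{X_1,\Delta}$ is positive on non-invariant divisors.

\medskip\noindent\emph{Step 1: a non-invariant log canonical place.}
Choose a log resolution $\mu\colon Y\to X_1$ of $\Delta$ and $\mathfrak m_z$ which contains a non-invariant divisor over $z$. Write $K_Y+\Delta_Y=\mu^*(K_{X_1}+\Delta)$ and $\mathfrak m_z\cO_Y=\cO_Y(-\Theta)$. We may assume that there is $G\ge0$ such that $-G$ is ample over $Z$ and all these divisors have snc union. Replace $G$ by a small multiple. Then add a multiple of $\Theta$ until some non-invariant component of $\Delta_Y+G$ has coefficient one. After a small perturbation of $G$, this component $E\subset\Theta$ is unique.

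Take a small ample $\Q$-divisor $H$ on $X_1$ and a general effective $G'\sim_\Q-G-\mu^*H$ with small coefficients. Put $\Gamma=\Delta+\mu_*(G+G')$. Then $-(K_{\cF}+\Gamma)$ is ample over $Z$. Outside a finite union of tangent subvarieties, $(X_1,\Gamma)$ is log canonical and $E$ is its only log canonical place. The centre $W\subset X_1$ of $E$ is transverse and projective.

Truncate the coefficients of $\Gamma$ at one and take a $\Q$-factorial dlt modification $\rho\colon X_2\to X_1$ \cite[Theorem 10.4]{Fujino}. It extracts only divisors with $A_{X_1,\Gamma}\le0$. By uniqueness over the generic point of $W$, $E$ is a divisor on $X_2$, and $(X_2,E)$ is plt. Write
\[
K_{\cF_{X_2}}+\Gamma_2=\rho^*(K_{\cF}+\Gamma).
\]
By \eqref{e_compare}, \eqref{e_transverse} and Lemma \ref{l_extension}, $\Gamma_2$ is effective and contains $E$ with coefficient one.

\medskip\noindent\emph{Step 2: adjunction.}
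Let $\nu\colon T\to E\subset X_2$ be a sufficiently high resolution, mapping to $X_0$, and let $\cG$ be the induced co-rank one foliation on $T$. Adjunction gives
\[
(K_{X_1}+\Gamma)|_T=K_T+B_T,\qquad (K_{\cF}+\Gamma)|_T=K_{\cG}+\Xi.
\]
Here $\Xi-B_T$ is the $\Q$-divisor of the restriction of a local generator of the conormal sheaf, computed on an index one cover.

The divisor $\nu_*\Xi$ is the foliated different of \cite{CS23}, and it is effective. Indeed, at a codimension one point of $E$, the pair $(X_2,E)$ has a log smooth quasi-\'etale cover. There the pull-back of $\nu_*\Xi$ is the sum of three effective divisors: the restriction of $\Gamma_2-E$, the zeros of the restricted conormal generator, and the non-invariant part of the ramification divisor over $E$.

By Lemma \ref{l_simple}, a prime divisor on $T$ which is not $\cG$-invariant has transverse image, and $\Xi=B_T$ along it. By Step 1, its coefficient in $\Xi$ is less than one.

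\medskip\noindent\emph{Step 3: positivity.}
We may assume that the algebraic part of $\cG$ is given by a fibration $q\colon T\to U$, with $U$ smooth. Thus $\cG=q^{-1}\cG_U$ with $\cG_U$ purely transcendental, and $\dim U>0$. We choose the models as in \cite[\S3]{CP19}, so that every divisor whose image in $U$ has codimension at least two is $\nu$-exceptional, and so that $\Xi$ has snc support. The divisor $K_{\cG_U}$ is pseudo-effective by \cite{CP19}. Let $\operatorname{Ram}(q)$ be the ramification divisor. Pulling back a form defining $\cG_U$ gives
\begin{equation}\label{e_ram}
K_{\cG}\ge K_{T/U}-\operatorname{Ram}(q)+q^*K_{\cG_U}
\end{equation}
modulo $\nu$-exceptional divisors.

The divisor $-(K_{\cG}+\Xi)$ is the pull-back of an ample divisor on $W$. The general fibres of $T\to W$ are tangent, so $q$ factors rationally through the Stein factorisation of $T\to W$. Therefore
\[
-(K_{\cG}+\Xi)\sim_\Q q^*H_U+A,
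\]
where $H_U$ is a small ample $\Q$-divisor, and $A$ is the sum of a general semi-ample $\Q$-divisor and a small effective one. Write $\Xi=\Xi^+-\Xi^-$ for the decomposition into positive and negative parts. On a general fibre $T_u$, the pair defined by $\Xi^++A$ is klt by Step 2. Its log canonical divisor is $\Q$-linearly equivalent to $\Xi^-|_{T_u}\ge0$.

Under these conditions, weak positivity says that $K_{T/U}-\operatorname{Ram}(q)+\Xi^++A$ is pseudo-effective modulo $\nu$-exceptional divisors; see \cite[Theorem 2.11]{CP15} and \cite[\S4]{Druel}. By \eqref{e_ram}, the same holds for $\Xi^--q^*H_U$. Since $\nu_*\Xi^-=0$, the divisor $-\nu_*q^*H_U$ is pseudo-effective. This is impossible because $\dim U>0$.
\end{proof}

\section{Existence of flops}

Let $\bJ=-\overline{K_{\cF}+\Delta}$, which is nef over $Z$. For a b-divisor $\bL$ and a prime divisor $P$ on a model $Y$, put
\[
B_Y^{\bL}=-(K_Y+\bJ_Y+\bL_Y),\qquad A_{\bL}(P)=1-\mult_PB_Y^{\bL}.
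\]
The definitions give
\begin{equation}\label{e_A}
A_{\bL}=\alpha+\bL-m.
\end{equation}

\begin{lemma}\label{l_criterion}
If $\bL$ is nef over $Z$, $\bL_Z=N_Z$ and $A_{\bL}>0$, then $Z$ is potentially klt.
\end{lemma}

\begin{proof}
We may assume that $Z$ is affine. On a high resolution $Y$, the pair $(Y,B_Y^{\bL})$ is sub-klt and $\bJ_Y+\bL_Y$ is nef and big over $Z$. Choose $0\le G\sim_\Q\bJ_Y+\bL_Y$ such that $(Y,B_Y^{\bL}+G)$ is sub-klt. Its log canonical divisor is $\Q$-linearly trivial, and $B_Z^{\bL}=f_*\Delta\ge0$. Its push-forward is thus a klt pair.
\end{proof}

\subsection{A crepant model}\label{s_model}
Until \S\ref{s_proofs} we suppose that $Z$ is not potentially klt. Let $\eta$ be a generic point of the closed locus $Z_0$ where this property fails. We freely replace $Z$ by an affine neighbourhood of $\eta$. In particular, $Z_0=\overline\eta$, and it has codimension at least two.

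By Proposition \ref{p_tangent}, Lemma \ref{l_dichotomy} applies to $X_0\to Z$. In the transverse case, $\overline{N_0}$ would be nef near $\eta$, with $A_{\overline{N_0}}=\alpha+\phi_0>0$. This contradicts Lemma \ref{l_criterion}. After shrinking, we may therefore assume that
\begin{equation}\label{e_invariant}
\text{every divisor with centre contained in $Z_0$ is invariant.}
\end{equation}

Let $\bH\le0$ be the b-divisor of the ideal of $Z_0$. For $k$ sufficiently divisible, let $k\bQ$ be the b-divisor of $\cO_Z(kN_Z)$. Both $\bH$ and $\bQ$ are nef over $Z$, and $\bQ_Z=N_Z$. Over $Z\setminus Z_0$ we have $\bQ=\overline{N_{Z'}}$, where $Z'$ is the small modification on which $N_{Z'}$ is relatively ample. By (a) and Lemma \ref{l_extension},
\begin{equation}\label{e_outside}
\bQ(P)\ge m(P)\quad\text{and}\quad A_{\bQ}(P)>0
\end{equation}
whenever the centre of $P$ is not contained in $Z_0$.

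\begin{lemma}\label{l_M}
The function $\bM=\max(m,\bQ+\bH)$ is a b-divisor, nef over $Z$, with $\bM_Z=N_Z$. We have $A_{\bM}\ge0$. If $A_{\bM}(P)=0$, then $P$ lies over $Z_0$, $\alpha(P)=0$ and $\bM(P)=m(P)$.
\end{lemma}

\begin{proof}
Take a high log resolution $\mu\colon\widetilde Y\to X_0$, projective over $Z$. Let $\Phi$ be the preimage of $Z_0$ and let $S$ be given by Lemma \ref{l_separatrices}. Put $G=(\bQ+\bH)_{\widetilde Y}$. By \eqref{e_outside} and Lemma \ref{l_simple}, $\mu^*N_0-S\le G+l\Phi$ for some $l$. Hence the formal fractional ideal
\[
\cO(kG)+\cO(k(\mu^*N_0-S))
\]
lies between $\cO(kG)$ and $\cO(kG+kl\Phi)$. It is thus the completion of a coherent fractional ideal which equals $\cO(kG)$ off $\Phi$. By Lemma \ref{l_simple} and \eqref{e_outside}, the b-divisor of this ideal is $k\bM$.

On a contracted curve over $Z_0$, the line bundle of $k\bM$ is a quotient of the direct sum of two line bundles of non-negative degree. Away from $Z_0$ we have $\bM=\bQ$. So $\bM$ is nef. The other assertions follow from \eqref{e_A} and \eqref{e_outside}.
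\end{proof}

Put $\bR=\bQ+\frac12\bH$.

\begin{lemma}\label{l_model}
There are a projective birational morphism $h\colon Y\to Z$, with $Y$ $\Q$-factorial, and an $h$-nef $\Q$-divisor $R$ on $Y$ such that:
\begin{enumerate}
\item $(Y,B)$ is dlt, where $B=B_Y^{\bM}$, and $E=\lfloor B\rfloor$ is the reduced exceptional divisor of $h$;
\item $h_*R=N_Z$;
\item if $A_{\bM}(P)=0$, then the centre of $P$ on $Y$ is a stratum of $E$, and $\overline R(P)=\bR(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution $\widetilde Y$ on which $\bJ,\bM,\bQ,\bH$ are defined, and put $\widetilde B=B^{\bM}_{\widetilde Y}$. Choose $F\ge0$ supported precisely on the exceptional divisors over $Z$ with $A_{\bM}>0$, such that their coefficients in $\widetilde B+F$ lie in $(0,1)$. For small rational $t>0$,
\[
F+t\bR_{\widetilde Y}=K_{\widetilde Y}+\Bigl(\widetilde B+F+\frac t2\bH_{\widetilde Y}\Bigr)+(\bJ+\bM+t\bQ)_{\widetilde Y}.
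\]
The first bracket is a klt boundary, and the second is nef and big over $Z$. By \cite{BCHM}, this divisor has a $\Q$-factorial minimal model $Y'$ over $Z$.

Fix a Cartier divisor $G\ge N_Z$ on $Z$. By the negativity lemma, every divisor $P$ on $Y'$ satisfies $\mult_PF+t\bR(P)\le t\overline G(P)$. For small $t$, all the components of $F$ are therefore contracted. So $\bR_{Y'}$ is nef, and
\[
\bR\le\overline{\bR_{Y'}}\le\bR+t^{-1}\overline F.
\]
A divisor with $A_{\bM}=0$ has a stratum of $\widetilde B^{=1}$ as its centre, so $\overline F$ vanishes on it. Both inequalities are thus equalities along such a divisor.

The generalised pair with boundary $B_{Y'}^{\bM}\ge0$ and nef part $\bJ+\bM$ is generalised log canonical. Let $Y\to Y'$ be a $\Q$-factorial generalised dlt modification \cite[2.13]{Birkar}. It extracts only divisors with $A_{\bM}=0$, the pair $(Y,B)$ is dlt, and every generalised log canonical centre is a log canonical centre of $(Y,B)$. We take $R$ to be the pull-back of $\bR_{Y'}$.
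\end{proof}

We shrink $Z$ so that all the strata of $E=\sum E_i$ dominate $Z_0$. Note that $E\ne0$ by Lemma \ref{l_criterion}. By Lemma \ref{l_M} and \eqref{e_invariant},
\[
M\coloneqq\bM_Y=N_Y-E.
\]
The divisor $\Psi=R-M$ is supported on $E$. We also have
\begin{equation}\label{e_drop}
A_{\bM}=A_{Y,B}-(\overline M-\bM)-(\overline{\bJ_Y}-\bJ),
\end{equation}
and both brackets are non-negative.

\begin{lemma}\label{l_vanishing}
Let $\bL$ be nef over $Z$, with $A_{\bL}\ge0$ and $B_Y^{\bL}\ge0$. Let $V\subset Y$ be the reduced union of the centres of the divisors with $A_{\bL}=0$.

Then $H^1(Y,\cO_Y)\simeq H^1(V,\cO_V)$. If Theorem \ref{t_main}(1) holds, then $H^1(Y,\cO_Y)=0$ after shrinking $Z$.
\end{lemma}

\begin{proof}
On a high log resolution $\mu\colon T\to Y$ we have
\[
-\lfloor B_T^{\bL}\rfloor=K_T+\{B_T^{\bL}\}+(\bJ+\bL)_T,\qquad \mu_*\cO_T(-\lfloor B_T^{\bL}\rfloor)=\mathcal I_V.
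\]
Kawamata--Viehweg vanishing over $Y$ and over $Z$ gives $H^i(Y,\mathcal I_V)=0$ for $i>0$. This proves the first assertion.

Taking $\bL=\bM$, we get $R^1h_*\cO_Y\simeq R^1h_*\cO_E$. The fibre of this sheaf at a general closed point $z\in Z_0$ is $H^1(E_z,\cO_{E_z})$. After adding to $B$ the pull-backs of $\dim Z_0$ general hyperplane sections, $E_z$ is a union of log canonical centres. It is therefore Du Bois \cite{KK}. By functoriality of the Du Bois complex, the surjection
\[
H^1(Y,\cO_Y)\to H^1(E_z,\cO_{E_z})=\operatorname{Gr}_F^0H^1(E_z,\C)
\]
factors through $\operatorname{Gr}^0_FH^1(h^{-1}(z),\C)$.

Since $X$ and $Y$ have rational singularities, the exponential sequence on a common resolution gives $R^1h_*\C\simeq R^1f_*\C$. This is zero under (1). So $R^1h_*\cO_Y$ vanishes near $\eta$.
\end{proof}

\subsection{Residues along the strata}
Let $\mathcal C$ be the cone over the dual complex of $E$. A non-zero cone $\sigma$, with vertices $E_i$ for $i\in I_\sigma$, corresponds to a component $W_\sigma$ of $\bigcap_{i\in I_\sigma}E_i$. The components of this intersection are normal and disjoint, and $(Y,E)$ is snc at their generic points \cite[Theorem 4.16]{Kollar}. Non-zero rational points $v\in\mathcal C$ are monomial valuations. They have $A_{Y,B}(v)=0$, so \eqref{e_drop} and Lemma \ref{l_M} give
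\begin{equation}\label{e_monomial}
A_{\bM}(v)=0,\qquad \overline M(v)=\bM(v)=m(v).
\end{equation}

A \textbf{linear function on $\St(\sigma)$} is a collection of linear functions on the cones $\tau\supset\sigma$, compatible with inclusions among these cones. Equivalently, it assigns a coefficient to each $E_i$ with $i\in I_\sigma$ and to each stratum $\Sigma$ of codimension one in $W_\sigma$. Such a function $\ell$ defines a divisor supported on $E$ in a small analytic neighbourhood of $W_\sigma$, with
\[
\ell|_{W_\sigma}=\sum_{i\in I_\sigma}\ell(E_i)E_i|_{W_\sigma}+\sum_\Sigma\ell(\Sigma)\Sigma.
\]

We call $\sigma$ \textbf{active} if $\mult_{E_i}\Psi\le0$ for some $i\in I_\sigma$. A cone containing an active cone is active. By Lemma \ref{l_model}, such a vertex satisfies
\begin{equation}\label{e_active}
m(E_i)\ge\bR(E_i)>(\bQ+\bH)(E_i).
\end{equation}

Fix an active cone $\sigma$, and write $W=W_\sigma$ and $I=I_\sigma$. Where $M$ is Cartier, let $\theta$ be the product of $\omega$ and a local equation of $M$. It is logarithmic along $E$. Let $x_i$ be equations of the $E_i$ at the generic point of $W$, and let $\rho_i$ be the residue of $\theta$ along $E_i$. By \eqref{e_monomial} and \eqref{e_invariant},
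\begin{equation}\label{e_nonresonance}
\sum_{i\in I}n_i\rho_i|_W\ne0\qquad\text{for all }(n_i)\in\Q_{>0}^I.
\end{equation}
Choose $i_0\in I$ with $\rho_\sigma\coloneqq\rho_{i_0}|_W\ne0$. In the complex $\Omega_Y^\bullet(\log E)|_W$, at the generic point of $W$, write
\[
\theta_\sigma\coloneqq\frac{\theta|_W}{\rho_\sigma}=\beta+\sum_{i\in I}r_i\frac{dx_i}{x_i},\qquad r_{i_0}=1,
\]
where $\beta$ is a rational $1$-form on $W$. The coefficient of $dx_{i_0}/x_{i_0}$ in $\theta_\sigma\wedge d\theta_\sigma=0$ gives $d\theta_\sigma=0$. So $\beta$ is closed and the $r_i$ are constants.

We define two linear functions on $\St(\sigma)$ by
\begin{align*}
q_\sigma(E_i)&=0,& q_\sigma(\Sigma)&=\ord_\Sigma\rho_\sigma\ge0,\\
r_\sigma(E_i)&=r_i,& r_\sigma(\Sigma)&=\operatorname{Res}_\Sigma\beta.
\end{align*}
The values at $\Sigma$ are computed using local equations at the generic point of $\Sigma$. Changing $i_0$ only rescales $r_\sigma$. The next lemma includes a Camacho--Sad formula on $W$ in which only strata contribute.

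\begin{lemma}\label{l_residue}
For every active cone $\sigma$ we have
\[
M|_{W_\sigma}\sim_\Q q_\sigma|_{W_\sigma},\qquad r_\sigma|_{W_\sigma}\equiv0,
\]
and $M|_{W_\sigma}$ is nef over $Z$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset W$ be a prime divisor which is not a stratum. Near its generic point, take a quasi-\'etale cover on which $M$ and the $E_i$ are Cartier. The pulled-back pair is dlt. The scheme $\bigcap_{i\in I}E_i$ on the cover is Cohen--Macaulay and generically reduced, and its components are normal and disjoint. It is thus regular in codimension one. Hence the cover is smooth at the points above the generic point of $\Sigma$. Choose coordinates $x_i,y,z_j$ there with $\Sigma=\{x_i=y=0\}$, and write
\[
\theta=\sum_{i\in I}\rho_i\frac{dx_i}{x_i}+by\,\frac{dy}y+\sum_jc_j\,dz_j
\]
with regular coefficients.

We claim that $\rho_\sigma$ does not vanish along $\Sigma$. Otherwise all the $\rho_i$ vanish there. Choose $i$ as in \eqref{e_active}. For rational $0<t<1$, let $w_t$ be the monomial valuation with weight $1$ on $x_i$ and weight $t$ on the other equations of $\Sigma$. We also write $w_t$ for its restriction to $\C(Y)$. If some $c_j$ were a unit, $\theta$ would have logarithmic order zero and zero residue along $w_t$, contrary to \eqref{e_invariant}. Therefore
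\[
(\overline M-m)(w_t)\ge t\ge A_{Y,B}(w_t).
\]
By \eqref{e_A} and \eqref{e_drop}, $0\le\alpha\le A_{Y,B}-(\overline M-m)$. It follows that $\alpha(w_t)=0$ and $m(w_t)=\overline M(w_t)-t$. As $t\to0$, the value at $w_t$ of any b-divisor tends to its value at $E_i$. So \eqref{e_active} gives $\bM(w_t)=m(w_t)$ for small $t$. Then $A_{\bM}(w_t)=0$, and $\Sigma$ is a stratum by Lemma \ref{l_model}. This contradiction proves the claim.

The claim shows that $\rho_\sigma$, as a section of $M|_W$, has divisor $q_\sigma|_W$. It also shows that $\beta$, computed with the equations on the cover, has no pole along any $\Sigma$ which is not a stratum.

Now fix the $x_i$ as rational functions on $Y$. By the change of variables formula, the residue divisor of $\beta$ on $W$ is
\[
\sum_\Sigma r_\sigma(\Sigma)\Sigma+\sum_{i\in I}r_i(E_i-\dv x_i)|_W,
\]
where the first sum is over strata. This is a complex linear combination of Cartier divisors which represents $r_\sigma|_W$. The residue divisor of a closed rational $1$-form on a smooth projective variety is numerically trivial. Apply this on a compactification of a resolution of $W$. By the negativity lemma, applied to real and imaginary parts, the residue divisor on the resolution is the pull-back of the one on $W$. Hence $r_\sigma|_W\equiv0$.

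Finally, let $C\subset W$ be a contracted curve and let $W_\tau$ be the smallest stratum containing it. Then $\tau$ is active, and $M\cdot C=q_\tau|_{W_\tau}\cdot C\ge0$.
\end{proof}

The second case below is the saddle-node case.

\begin{lemma}\label{l_compatibility}
Let $\sigma\subset\tau$ be active cones. The following hold on $\St(\tau)$.
\begin{enumerate}
\item If $q_\sigma|_\tau=0$, then $q_\tau=q_\sigma$ and $r_\tau\in\C^*r_\sigma$.
\item If $q_\sigma|_\tau\ne0$, then $q_\tau=0$ and $r_\tau\in\C^*q_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau'\supset\tau$. At the generic point of $W_{\tau'}$, complete the equations $x_j$, $j\in I_{\tau'}$, to a coordinate system. Let $q_j$ be the values of $q_\sigma$ at the vertices of $\tau'$. By the claim in the proof of Lemma \ref{l_residue}, $\rho_\sigma$ is a unit times $x^q=\prod x_j^{q_j}$. The coefficient $b_j$ of $dx_j/x_j$ in $\theta_\sigma$ is a Laurent series in the $x_l$ with $l\in I_{\tau'}\setminus I_\sigma$. Its constant term is the value of $r_\sigma$ at the $j$-th vertex.

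In case (1) we may take $\rho_\tau=\rho_\sigma|_{W_\tau}$. Then $\theta_\tau$ is obtained by setting $x_l=0$ in the coefficients, for $l\in I_\tau\setminus I_\sigma$. This changes neither $x^q$ nor the constant terms.

In case (2), closedness gives $x_l\partial_lb_j=x_j\partial_jb_l$. Comparing the coefficients of $x^{-q}$, we get $q_l\rho_j=q_j\rho_l$ on $W_{\tau'}$. So the non-zero vector $(\rho_j|_{W_{\tau'}})$ is proportional to $(q_j)$. Since $q_j\ne0$ for some $j\in I_\tau$, the function $\rho_\tau$ does not vanish along $W_{\tau'}$. Thus $q_\tau|_{\tau'}=0$. By (1), $r_\tau|_{\tau'}$ is proportional to $r_{\tau'}|_{\tau'}$, hence to $q_\sigma|_{\tau'}$. The constant is determined on $\tau$, so it does not depend on $\tau'$.
\end{proof}

\subsection{Removing the log canonical centres}\label{s_removing}
We now assume Theorem \ref{t_main}(1), and shrink $Z$ so that $H^1(Y,\cO_Y)=0$.

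A divisor $P$ over $Y$ determines a point $v_P=(\ord_PE_i)_i\in\mathcal C$. It lies in the relative interior of the cone of the smallest stratum containing the centre of $P$, and it is zero if there is no such stratum. Let $\psi$ be a function on $\mathcal C$ which, on each cone, is a maximum of finitely many rational linear functions. Then $\overline\psi(P)=\psi(v_P)$ is a b-divisor, because locally on $Y$ it is a maximum of finitely many $\Q$-Cartier divisors.

Let $C$ be a curve contracted over $Z$, on a high smooth model. Choose $P$ with centre $C$ and put $v_C=v_P$. We use the following test. Suppose that $\overline\psi\ge L$ in a neighbourhood of $C$, where $L$ is a divisor on that neighbourhood with $\ord_PL=\psi(v_C)$. Then
\begin{equation}\label{e_test}
\overline\psi\cdot C\ge L\cdot C,
\end{equation}
since the difference is effective and does not contain $C$.

For $\psi\ge0$, let $\cS(\psi)$ be the poset of non-zero cones whose relative interior meets $\{\psi=0\}$. The zeros of $\psi$ in any cone form a convex rational polyhedral cone. So a cone which has a face in $\cS(\psi)$ has a largest such face. We call $\psi\ge0$ \textbf{admissible} if $\overline M+\overline\psi$ is nef over $Z$ and every cone in $\cS(\psi)$ is active.

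The function $\psi=\max(0,\Psi)$ is admissible. Indeed, the cones in $\cS(\psi)$ are clearly active. If $\Psi(v_C)\ge0$, we apply \eqref{e_test} to the pull-back of $\Psi$ and use that $R=M+\Psi$ is nef. Otherwise $C$ maps into an active stratum, and we use $L=0$ and Lemma \ref{l_residue}.

\begin{lemma}\label{l_poset}
If $\psi$ is admissible, then the order complex of $\cS=\cS(\psi)$ satisfies $H^1(\cS,\C)=0$.
\end{lemma}

\begin{proof}
For small rational $t>0$, put $\bL=(1-t)\bM+t(\overline M+\overline\psi)$. It is nef, $B_Y^{\bL}\ge0$, and
\[
A_{\bL}=A_{\bM}+t(\overline M-\bM)+t\overline\psi.
\]
By Lemma \ref{l_model} and \eqref{e_monomial}, the centres of the divisors with $A_{\bL}=0$ are exactly the $W_\sigma$ with $\sigma\in\cS$. Their union $V$ has $H^1(V,\cO_V)=0$ by Lemma \ref{l_vanishing}.

Let $c(\sigma,\tau)\in\C$, for $\sigma\subset\tau$ in $\cS$, be a cocycle. Each point of $V$ lies in a unique smallest $W_\sigma$ with $\sigma\in\cS$. Hence the open sets
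\[
V_\tau=V\setminus\bigcup_{\sigma\in\cS,\ \sigma\not\subset\tau}W_\sigma\qquad(\tau\in\cS)
\]
cover $V$. For the same reason, the values $c(\sigma,\tau')-c(\sigma,\tau)$ on $W_\sigma\cap V_\tau\cap V_{\tau'}$ define a locally constant \v Cech cocycle. Write it as $e_{\tau'}-e_\tau$ with $e_\tau\in\cO(V_\tau)$. The functions $e_\tau-c(\sigma,\tau)$ glue to a regular function $g_\sigma$ on $W_\sigma$, and $g_\tau-g_\sigma|_{W_\tau}=c(\sigma,\tau)$.

Every stratum is proper and dominant over $Z_0$. So $g_\sigma$ is algebraic over $\C(Z_0)$, and its restriction to $W_\tau$ has the same minimal polynomial. Apply the normalised trace to $\C(Z_0)$, followed by a $\C$-linear retraction $\C(Z_0)\to\C$. This exhibits $c$ as a coboundary.
\end{proof}

\begin{proposition}\label{p_induction}
If $\psi$ is admissible and $\cS(\psi)\ne\emptyset$, then there is an admissible $\psi'$ with $\cS(\psi')\subsetneq\cS(\psi)$.
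\end{proposition}

\begin{proof}
Write $\cS=\cS(\psi)$.

\medskip\noindent\emph{Step 1: ordering the saddle-nodes.}
For $\sigma\subset\tau$ in $\cS$, put $c(\sigma,\tau)=0$ if $q_\sigma|_\tau=0$, and $c(\sigma,\tau)=1$ otherwise. This is a cocycle by Lemma \ref{l_compatibility}. By Lemma \ref{l_poset}, $c(\sigma,\tau)=\lambda(\tau)-\lambda(\sigma)$ for some function $\lambda$. Adding a constant on each connected component, we may assume that $\lambda$ is integral with maximum zero. Define linear functions on $\St(\sigma)$ by
\[
u_\sigma=\begin{cases}r_\sigma&\text{if }\lambda(\sigma)=0,\\ q_\sigma&\text{if }\lambda(\sigma)=-1,\\ 0&\text{if }\lambda(\sigma)\le-2.\end{cases}
\]
For $\sigma\subset\tau$, Lemma \ref{l_compatibility} gives $u_\tau=\gamma(\sigma,\tau)u_\sigma$ on $\St(\tau)$, with $\gamma(\sigma,\tau)\in\C^*$. If $\lambda(\tau)<0$, we can and do take $\gamma(\sigma,\tau)=1$. If $\lambda(\tau)=0$, the constant is unique because $u_\tau\ne0$. It follows that $\gamma$ is a multiplicative cocycle.

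\medskip\noindent\emph{Step 2: gluing the residues.}
By Lemma \ref{l_poset}, $H^1(\cS,\C^*)$ is finite. After rescaling the $u_\sigma$, we may assume that $\gamma$ takes values in a finite group $\mu_d$ of roots of unity. Let $\Lambda\subset\C$ be a finite-dimensional $\mu_d$-stable $\Q$-vector space containing all the coefficients of the $u_\sigma$. Choose a finite spanning set $\Pi$ of $\operatorname{Hom}_\Q(\Lambda,\Q)$ which is stable under $\mu_d$ and $-1$. On $\St(\sigma)$ put
\[
\chi_\sigma=\max_{\xi\in\Pi}\xi(u_\sigma),
\]
where $\xi$ is applied to the coefficients. Then $\chi_\sigma=\chi_\tau$ on $\St(\tau)$ for $\sigma\subset\tau$.

Each $\chi_\sigma$ is a maximum of rational linear functions $\ell$ such that $\ell|_{W_\sigma}$ is nef. Indeed, if $\lambda(\sigma)=0$, then $\xi(u_\sigma)|_{W_\sigma}\equiv0$ by Lemma \ref{l_residue}, since intersection numbers are rational. If $\lambda(\sigma)<0$, then $\chi_\sigma$ is a non-negative multiple of $q_\sigma$, and the same lemma applies. Moreover, if $\lambda(\sigma)=0$, then $\chi_\sigma$ is positive at every rational point of the relative interior of $\sigma$, by \eqref{e_nonresonance}.

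\medskip\noindent\emph{Step 3: the perturbation.}
Let $\delta>0$ be rational. On a cone with a face $\sigma\in\cS$, set
\[
\psi'=\max(\psi,\delta\chi_\sigma).
\]
This is independent of $\sigma$, by comparison with the largest such face. On all other cones set $\psi'=\psi$. On these other cones $\psi$ is positive away from the origin, so the definitions agree on common faces when $\delta$ is small.

We check that $(\overline M+\overline{\psi'})\cdot C\ge0$ for each contracted curve $C$. If $\psi'(v_C)=\psi(v_C)$, this follows from \eqref{e_test} with $L=\overline\psi$. Otherwise the smallest cone containing $v_C$ has a face $\sigma\in\cS$, and $C$ maps into $W_\sigma$. Choose $\ell$ as in Step 2 with $\ell(v_C)=\chi_\sigma(v_C)$. We have $\psi'\ge\delta\ell$ on every cone containing $\sigma$, with equality at $v_C$. By \eqref{e_test} and Lemma \ref{l_residue},
\[
(\overline M+\overline{\psi'})\cdot C\ge(M+\delta\ell)|_{W_\sigma}\cdot C\ge0.
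\]

Since $\psi'\ge\psi$, we have $\cS(\psi')\subset\cS$, and $\psi'$ is admissible. Its zero set is rational, so no cone with $\lambda=0$ belongs to $\cS(\psi')$.
\end{proof}

\subsection{Proofs of the main theorems}\label{s_proofs}

\begin{proof}[Proof of Theorem \ref{t_main}]
Suppose that (1) holds and (4) fails, and make the constructions above. By Proposition \ref{p_induction}, there is an admissible $\psi$ which is positive on $\mathcal C\setminus\{0\}$. The b-divisor $\bL=\overline M+\overline\psi$ is nef, $\bL_Z=N_Z$, and
\[
A_{\bL}\ge A_{\bM}+\overline\psi>0
\]
by Lemma \ref{l_model}(3). Lemma \ref{l_criterion} shows that $Z$ is potentially klt near $\eta$, a contradiction. Thus (1) implies (4).

Condition (4) implies (3) and (5). Since $X$ has rational singularities, (3) implies (2). The exponential sequence embeds $R^1f_*\mathbb Z$ in the analytification of $R^1f_*\cO_X$, so (2) implies (1).

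Now assume (5), and suppose that the reduced fibre $F$ over $z$ has $H^1(F,\mathbb Z)\ne0$. This group embeds in $H^1(F,\cO_F)$. Exponentiating a very general complex multiple of a non-zero class, we obtain a flat non-torsion line bundle on $F$. It extends to an analytic neighbourhood, hence to the formal neighbourhood. By \cite[Theorem 3.5]{Artin69}, after passing to an \'etale neighbourhood of $z$, it is the restriction of $\cO_X(L)$ for a Cartier divisor $L$. Localise at $z$, so that $L\equiv_f0$.

By (5), there is a small modification $Z'\to Z$ on which the transform $L'$ of $L$ is ample. On a common resolution, the difference of the pull-backs of $L$ and $L'$ is exceptional and numerically trivial over $Z'$, so it is zero. Hence $L'$ is numerically trivial over $Z$, and $Z'=Z$. But then $L=f^*L'$ is torsion on $F$, a contradiction. Thus (5) implies (1).

Finally, \S\ref{s_model} shows, without using (1), that if (4) fails then there is a divisor $E_i$ over $Z_0$ with $\alpha(E_i)=0$. As $X$ is potentially klt, $f^{-1}(Z_0)\subset\Exc f$. So $\Exc f$ contains a log canonical centre of $(\cF,\Delta)$.
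\end{proof}

\begin{proof}[Proof of Theorem \ref{t_flop}]
If the fibres have first Betti number zero, then $Z$ is potentially klt by Theorem \ref{t_main}. So the $D$-flop exists, and $X^+$ is potentially klt because it is small over $Z$.

For the converse, it suffices to find a small potentially klt model $X'\to Z$ on which $N_{X'}$ is $\Q$-Cartier and nef. Indeed, $A_{\overline{N_{X'}}}=\alpha+\phi_{X'}>0$ by Lemma \ref{l_extension}, so Lemma \ref{l_criterion} and Theorem \ref{t_main} apply. If $N_X$ is $f$-nef, take $X'=X$. Otherwise $N_X\equiv_fcD$ with $c>0$, since $\rho(X/Z)=1$. Take $X'$ to be a small $\Q$-factorialisation of $X^+$. By the negativity lemma this numerical equivalence persists on $X'$, and so $N_{X'}$ is nef.
\end{proof}

\section{An example}\label{s_example}

We show that condition (1) can fail for a flopping contraction of a smooth threefold satisfying (a)--(c), and that the flop may then fail to exist. The local threefold and the obstruction to finite generation are adapted from the rank one example in \cite[\S5.2]{CMS}. We supply a canonical foliation of co-rank one.

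Let $S$ be a smooth toroidal compactification of a Hilbert modular surface $\mathbb H^2/\Gamma$, with $\Gamma$ neat, and let $C\subset S$ be a cusp cycle. The first embedding $\Gamma\to\operatorname{SL}_2(\mathbb R)$ defines a flat bundle. The projectivisation $X'\to S$ of its canonical extension carries a co-rank one foliation $\cF$, which is regular away from the cusps.

Near $C$, let $(\tau_1,\tau_2)$ be the coordinates on $\mathbb H^2$, let $w$ be the flat affine fibre coordinate, and put $t=w-\tau_1$. The cusp group acts on $t$ through a character with infinite image in $\mathbb R_{>0}$. Thus $t$ is a fibre coordinate on a flat line bundle $L$ near $C$, the restriction $L|_C$ is not torsion, and $X'$ compactifies $L$. In a toric chart $(x,y)$ the foliation is defined by
\[
dt+d\tau_1=dt+a\frac{dx}x+b\frac{dy}y,\qquad a/b\in\mathbb R_{>0}.
\]
Its singularities are simple, both for finite $t$ and at $t=\infty$.

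Choose an effective divisor $G$ with support $C$ such that $-G$ is ample on $C$, and let $g$ be a local equation of $G$. Let $p\colon X\to S$ be the modified $\mathbb P^1$-bundle with fibre coordinate $s=gt$ near $C$. Compute $K_{\cF}$ using the displayed form and $d\log x\wedge d\log y\wedge d\log t$. On both $X'$ and $X$ the result is $-\dv t$ over a neighbourhood of $C$. So the two models are crepant, and $\cF$ is canonical on $X$. In particular it satisfies (a)--(c). Since $t$ is defined up to constants, $K_{\cF}$ is numerically trivial over $C$.

Identify $C$ with its copy in $\{s=0\}$. The complete intersection $\{s=g=0\}$ has ample conormal bundle, so $C$ can be contracted to a point of an algebraic space \cite{Artin70}. Over an affine \'etale neighbourhood of this point we obtain a flopping contraction. Its exceptional curve has first Betti number one, and $D=p^*G$ is relatively anti-ample.

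A germ along $C$ of a section of $\cO_X(nD)$ has an expansion $\sum_{k\ge0}h_kt^k$, where $h_k$ is a section of $L^{-k}((n-k)G)$ near $C\subset S$. By the negativity lemma, $h_k$ is holomorphic as a section of $L^{-k}$. For $k>0$ it vanishes on $C$, since $L|_C$ is not torsion. Fix a component $C_1$ of $C$. If $n\le n_0$ and $k>0$, then
\[
\ord_{C_1}h_k\ge\max(1,k-n_0)\ge\frac{k}{n_0+1}.
\]
The condition $\ord_{C_1}h_k\ge k/(n_0+1)$ for all $k$ is preserved by sums and products. It would therefore hold in every degree if the algebra of $D$ were generated in degrees at most $n_0$. However, by relative vanishing there is an integer $l>0$ such that $L^{-k}(-lG)$ is generated by its sections near $C$ for every $k$. This gives sections $h_kt^k$ of $\cO_X(kD)$ with $\ord_{C_1}h_k$ independent of $k$. Hence the algebra is not finitely generated, and there is no $D$-flop.

\end{document}
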